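# The exact extent of Schur positivity for genomic Schur functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pechenik proved that every genomic Schur function $U_\lambda$ is fundamental-positive, and that it is Schur-positive when $\lambda$ has at most two rows. We prove that $U_\lambda$ is Schur-positive if and only if $\lambda$ contains no $3\times3$ square, and we give a subtraction-free rule for the coefficients in that case. We also determine exactly which Schur functions have a nonnegative coefficient in every $U_\lambda$, and we give a cancellation-free Schur expansion in degree $|\lambda|-1$. The proofs rest on a refinement of Pechenik's theorem that holds for all shapes: $U_\lambda$ is positive in a new basis of symmetric functions, whose members are themselves fundamental-positive.

## 1. Introduction

We use English notation for partitions, and $\ell(\lambda)$ is the number of rows of $\lambda$.

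A *genomic tableau* is a semistandard tableau in which, for each $i$, the boxes labelled $i$ are divided into blocks called *genes*. Each gene is consecutive in the left-to-right order of these boxes and has at most one box in any row. The *genomic Schur function* is

$$U_\lambda=\sum_T\prod_i x_i^{\#\{\text{genes of }T\text{ labelled }i\}},$$

summed over genomic tableaux $T$ of shape $\lambda$. It is symmetric, and we write

$$U_\lambda=\sum_\mu u_{\lambda\mu}s_\mu .$$

For $S\subseteq\{1,\dots,n-1\}$, the fundamental quasisymmetric function $F_{n,S}$ is the sum of the monomials $x_{i_1}\cdots x_{i_n}$ with $i_1\le\dots\le i_n$ and $i_j<i_{j+1}$ for $j\in S$.

### Previous results

- Pechenik and Yong [PY] introduced the $U_\lambda$, proved that they form a basis of the symmetric functions, and showed by example that they are not always Schur-positive.
- Pechenik [Pe] proved that every $U_\lambda$ is fundamental-positive. He also gave a Schur expansion with cancellation, and proved Schur positivity for $\ell(\lambda)\le2$.
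- Kim and Yoo [KY] realized the fundamental expansion by $0$-Hecke modules. In 2026, Kim [Ki] proved their conjectured module-theoretic interpretation of the two-row Schur expansion.

To my knowledge, the two-row theorem was the best general result on Schur positivity of $U_\lambda$.

### New results

**Theorem A.** *The following are equivalent:*

1. *$U_\lambda$ is Schur-positive.*
2. *The component of $U_\lambda$ of degree $|\lambda|-1$ is Schur-positive.*
3. *$\lambda_3\le2$, that is, $\lambda$ does not contain $(3,3,3)$.*

*Moreover, the polynomial $U_\lambda(x_1,\dots,x_N,0,0,\dots)$ is Schur-positive if and only if $\lambda_3\le2$ or $N\le\ell(\lambda)$.*

Call a nonempty row $i$ of $\mu$ **low** if $\mu_i\le i-2$.

**Theorem B.** *Fix $\mu$. Then $u_{\lambda\mu}\ge0$ for all $\lambda$ if and only if every low row of $\mu$ has odd length.*

For example, the condition holds if $\mu_4\le1$, or if all parts of $\mu$ are odd.

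To state the refinement of Pechenik's theorem, define an **anchored tableau** of shape $\kappa$ with $n$ steps to be a chain of partitions

$$\emptyset=\kappa^0\subset\kappa^1\subset\dots\subset\kappa^n=\kappa$$

in which each step $\kappa^i/\kappa^{i-1}$ is a nonempty vertical strip, and each step that meets the first column is a single box. An index $1\le i<n$ is an *ascent* if step $i+1$ is a single box, lying in a row weakly above the lowest box of step $i$. Otherwise $i$ is a *descent*. Put

$$V_\kappa=\sum_T F_{n(T),\operatorname{Des}(T)},$$

summed over anchored tableaux $T$ of shape $\kappa$, where $n(T)$ is the number of steps.

For $m=\ell(\kappa)\ge1$, let $d_{\lambda\kappa}$ be the number of chains

$$\kappa=\rho^0\subseteq\rho^1\subseteq\dots\subseteq\rho^{m-1}=\lambda$$

in which $\rho^s/\rho^{s-1}$ is a possibly empty vertical strip in the first $m-s$ rows. Put $d_{\lambda\emptyset}=\delta_{\lambda\emptyset}$. Note that $d_{\lambda\kappa}\ne0$ implies $\kappa\subseteq\lambda$ and $\ell(\kappa)=\ell(\lambda)$.

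**Theorem C.** *The $V_\kappa$ are symmetric and form a $\mathbb Z$-basis of the symmetric functions. For every $\lambda$,*

$$U_\lambda=\sum_\kappa d_{\lambda\kappa}V_\kappa .$$

Each $V_\kappa$ is fundamental-positive by definition, so Theorem C implies Pechenik's theorem. Positivity in the basis $V_\kappa$ is strictly stronger than fundamental positivity (Remark 5.3).

Finally, for a nonempty row $i$ of $\mu$, put

$$\mu^{(i)}=(\mu_1+1,\dots,\mu_{i-1}+1,\mu_{i+1},\mu_{i+2},\dots).$$

**Theorem D.** *Let $|\lambda|=|\mu|+1$.*

1. *Suppose $\ell(\lambda)\ge\ell(\mu)$. If $\lambda$ is obtained from $\mu$ by adding a box in row $r\le\ell(\mu)$, then $u_{\lambda\mu}=\ell(\mu)-r$. Otherwise $u_{\lambda\mu}=0$.*
2. *Suppose $\ell(\lambda)<\ell(\mu)$. Then*
$$u_{\lambda\mu}=\sum_i(-1)^{\mu_i+1},$$
*summed over the low rows $i$ such that $\lambda\subseteq\mu^{(i)}$ and $\mu^{(i)}/\lambda$ is a possibly empty vertical strip. All terms of this sum have the same sign.*

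For $\lambda=(3,3,3)$, this gives the degree $8$ component $s_{3221}-s_{2222}+s_{22211}$, which is computed in [Pe] from $84$ tableaux.

## 2. Preliminaries

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Z$, let $\hat\Lambda$ be its completion by degree, and let $\langle\,,\rangle$ be the Hall pairing. We use the standard theory in [Ma] freely. In particular, every minor of a Jacobi–Trudi matrix is a skew Schur function or zero, so it is Schur-positive.

Gessel's formula [Ge] says that $s_{\rho/\kappa}=\sum_T F_{|\rho/\kappa|,\operatorname{Des}(T)}$, summed over standard tableaux of shape $\rho/\kappa$. Here $i$ is a descent if $i+1$ lies in a lower row than $i$. Exactly one standard tableau of straight shape and size $k+r$ has descent set $\{1,\dots,r\}$, and its shape is $(k,1^r)$. Hence, for $f\in\Lambda$ and $k\ge1$,

$$\langle f,s_{(k,1^r)}\rangle=\text{the coefficient of }F_{k+r,\{1,\dots,r\}}\text{ in }f. \tag{1}$$

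For polynomials $f_1(t),\dots,f_n(t)$, write

$$[f_i]_{i=1}^n=\frac{\det(f_i(y_j))}{\prod_{i<j}(y_i-y_j)}.$$

The stable Grothendieck function $G_\lambda\in\hat\Lambda$, in its sign-free normalization, is given for $n\ge\ell(\lambda)$ by

$$G_\lambda(y_1,\dots,y_n)=\big[t^{\lambda_i+n-i}(1+t)^{i-1}\big]_{i=1}^n; \tag{2}$$

see [IN, Ye]. It equals $s_\lambda$ plus terms of higher degree.

Put $a_k=G_{(k)}$ for $k\ge1$, $a_0=1$, and $a_k=0$ for $k<0$. We use two results of Lenart [Le]. For $k\ge1$,

$$a_k=\sum_{r\ge0}s_{(k,1^r)},\qquad 
a_kG_\nu=\sum_\lambda\binom{\operatorname{rows}(\lambda/\nu)-1}{|\lambda/\nu|-k}G_\lambda . \tag{3}$$

The second sum is over nonempty horizontal strips $\lambda/\nu$, and $\operatorname{rows}$ counts nonempty rows.

Let $E=\sum_{j\ge0}e_j$. The first formula in (3) and the classical Pieri rule give the known relation

$$a_k+a_{k+1}=Eh_k+\delta_{k,-1}\qquad(k\in\mathbb Z). \tag{4}$$

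Let $\varphi:\Lambda\to\hat\Lambda$ be the ring homomorphism with $\varphi(h_k)=a_k$. The next lemma is the usual duality between a Pieri rule and a tableau generating function, as used for example by Fomin and Greene [FG].

**Lemma 2.1.** *For $f\in\Lambda$ we have $\varphi(f)=\sum_\lambda\langle f,U_\lambda\rangle G_\lambda$. In particular,*

$$\varphi(s_\mu)=\det(a_{\mu_i-i+j})=\sum_\lambda u_{\lambda\mu}G_\lambda .$$

*Proof.* Consider a horizontal strip with $b$ boxes in $r$ rows. To divide it into $k$ genes, we must leave exactly $b-k$ of the gaps between consecutive boxes uncut. Only the $r-1$ gaps between different rows may be left uncut, so there are $\binom{r-1}{b-k}$ choices.

By (3), the coefficient of $G_\lambda$ in $a_{\alpha_1}a_{\alpha_2}\cdots$ is therefore the coefficient of $x^\alpha$ in $U_\lambda$. This equals $\langle h_\alpha,U_\lambda\rangle$, and the $h_\alpha$ span $\Lambda$. ∎

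## 3. An auxiliary basis

For a partition $\kappa$, define

$$S_\kappa=\sum_{r\ge0}s_{(\kappa,1^r)},\qquad D_\kappa=E^{\ell(\kappa)-1}S_\kappa ,$$

where $(\kappa,1^r)$ is $\kappa$ with $r$ rows of length one appended. Thus $S_\emptyset=E$ and $D_\emptyset=1$.

Since $D_\kappa$ equals $s_\kappa$ plus terms of higher degree, every $f\in\hat\Lambda$ is a unique, possibly infinite, integer combination of the $D_\kappa$. Write $[D_\kappa]f$ for the coefficients.

**Lemma 3.1.** $D_\kappa=\sum_\lambda d_{\lambda\kappa}G_\lambda$.

*Proof.* The empty case is clear. Let $m=\ell(\kappa)\ge1$, and work in $n\ge m$ variables.

Consider the bracket with rows $t^{\kappa_i+n-i}$ for $i\le m$ and $t^{n-i}(1+t)$ for $i>m$. Expand the factors $1+t$. A term has two equal rows unless the summand $t$ is chosen exactly in rows $m+1,\dots,m+r$ for some $r\ge0$. So this bracket equals $S_\kappa$.

Multiplication by $E^{m-1}$ multiplies every row by $(1+t)^{m-1}$. Row $i>m$ then becomes $t^{n-i}(1+t)^m$. We may replace it by $t^{n-i}(1+t)^{i-1}$, which differs from it by a linear combination of rows $m+1,\dots,i-1$. Thus $D_\kappa=W_0(\kappa)$, where

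$$W_s(\rho)=\big[t^{\rho_i+n-i}(1+t)^{\max(m-1-s,\;i-1)}\big]_{i=1}^n .$$

For $1\le s\le m-1$, expand one factor $1+t$ in each of the first $m-s$ rows of $W_{s-1}(\rho)$. This gives $\sum_\epsilon W_s(\rho+\epsilon)$, summed over $\epsilon\in\{0,1\}^{m-s}$. If $\rho+\epsilon$ is not a partition, then two adjacent rows among the first $m-s$ coincide, and the term vanishes. The remaining terms add a vertical strip in the first $m-s$ rows. Finally, $W_{m-1}(\lambda)=G_\lambda$ by (2). ∎

Let $L_m\subset\hat\Lambda$ consist of the series whose Schur expansions involve only partitions with at most $m$ rows. The Littlewood–Richardson rule gives $L_mL_n\subseteq L_{m+n}$. By (4),

$$a_k/E=\sum_{j\ge0}(-1)^jh_{k+j}\in L_1\qquad(k\ge0). \tag{5}$$

In particular, $1/E\in L_1$.

For a partition $\mu$ with $\ell\ge1$ rows, let $B(\mu)$ be the $\ell\times\ell$ matrix with entries

$$B_{ij}=h_{\mu_i-i+j}\quad(j<\ell),\qquad B_{i\ell}=a_{\mu_i-i+\ell}.$$

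**Lemma 3.2.** *Let $M$ be an $m\times m$ minor of $B(\mu)$ that uses the last column. Then $M$ is Schur-positive and $M/E\in L_m$. Moreover, $\det B(\mu)=S_\mu$, so $S_\mu/E\in L_{\ell(\mu)}$.*

*Proof.* After we divide the last column by $E$, all entries lie in $L_1$ by (5). Hence $M/E\in L_m$.

By (3), $M=\sum_{r\ge0}M_r$, where $M_r$ is obtained by replacing each entry $a_{\mu_i-i+\ell}$ with $s_{(\mu_i-i+\ell,1^r)}$. Take the minor of the Jacobi–Trudi matrix of $(\mu,1^r)$ that uses the rows and columns of $M$, together with rows and columns $\ell+1,\dots,\ell+r$. We claim that it equals $M_r$.

Its last $r$ rows vanish in all columns $j<\ell$. So in the Laplace expansion along the last $r+1$ columns, every nonzero term uses the last $r$ rows and one further row $i$. The corresponding minor of size $r+1$ is the Jacobi–Trudi determinant of $(\mu_i-i+\ell,1^r)$. The Laplace expansion is therefore the expansion of $M_r$ along its last column, which proves the claim.

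Each $M_r$ is thus Schur-positive. When $M=\det B(\mu)$, we get $M_r=s_{(\mu,1^r)}$. ∎

**Lemma 3.3.** *For $f\in\hat\Lambda$,*

$$[D_\kappa]f=\big\langle E^{1-\ell(\kappa)}f,\ s_\kappa\big\rangle .$$

*Proof.* Both sides are linear and depend only on the terms of $f$ of degree at most $|\kappa|$. So we may take $f=D_\rho$. Put $m=\ell(\kappa)$ and $n=\ell(\rho)$. The right side is $\langle E^{n-m}S_\rho,s_\kappa\rangle$.

- If $n>m$, it is zero, since every term of $E^{n-m}S_\rho$ has at least $n$ rows.
- If $n=m$, it is $\delta_{\rho\kappa}$.
- If $n<m$, it is zero, since $E^{n-m}S_\rho=(S_\rho/E)(1/E)^{m-n-1}\in L_{m-1}$. ∎

## 4. Proof of Theorem C

**Lemma 4.1 (Pieri rule).** *Let $m=\ell(\kappa)$ and $k\ge0$. Then*

$$[D_\rho]\,a_kD_\kappa=
\begin{cases}
\langle a_ks_\kappa,s_\rho\rangle&\text{if }\ell(\rho)=m,\\
\langle h_ks_\kappa,s_\rho\rangle&\text{if }\ell(\rho)=m+1,\\
0&\text{otherwise.}
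\end{cases}$$

*Proof.* Put $n=\ell(\rho)$. By Lemma 3.3, the coefficient is

$$c_k=\langle E^{m-n}a_kS_\kappa,s_\rho\rangle .$$

This is zero if $n<m$. If $n=m$, only the term $s_\kappa$ of $S_\kappa$ contributes. If $n\ge m+2$, it is zero because

$$E^{m-n}a_kS_\kappa=(a_k/E)(S_\kappa/E)(1/E)^{n-m-2}\in L_{n-1}.$$

Let $n=m+1$. Then $c_0=0$, since $S_\kappa/E\in L_m$. By (4),

$$c_k+c_{k+1}=\langle h_ks_\kappa+h_ks_{(\kappa,1)},s_\rho\rangle=\langle(h_k+h_{k+1})s_\kappa,s_\rho\rangle .$$

The last equality holds because, when $\ell(\rho)=m+1$, the shape $\rho/(\kappa,1)$ is a horizontal strip exactly when $\rho/\kappa$ is. Induction on $k$ finishes the proof. ∎

Define a *run* from $\kappa$ to $\rho$ to be a chain of steps of the kind allowed in an anchored tableau, with no descents. We claim that $[D_\rho]a_kD_\kappa$ is the number of runs from $\kappa$ to $\rho$ with $k$ steps.

This is clear for $k=0$, so let $k\ge1$. Every step after the first is a single box weakly above a box already present, so it creates no new row. The first step creates at most one. There are thus two cases.

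*Case $\ell(\rho)=\ell(\kappa)+1$.* The first step meets the first column, so all steps are single boxes. The runs are the standard tableaux of shape $\rho/\kappa$ with $k$ boxes and no descents. Their number is $\langle h_ks_\kappa,s_\rho\rangle$.

*Case $\ell(\rho)=\ell(\kappa)$.* No step meets the first column. Write $|\rho/\kappa|=k+r$; both counts vanish if $r<0$. Number the $r+1$ boxes of the first step from top to bottom, and then number the later boxes in order. This is a bijection from runs to standard tableaux of shape $\rho/\kappa$ with descent set $\{1,\dots,r\}$. By (1) and (3), their number is

$$\langle s_{\rho/\kappa},s_{(k,1^r)}\rangle=\langle a_ks_\kappa,s_\rho\rangle .$$

The claim now follows from Lemma 4.1.

The coefficient of $x^\alpha$ in $V_\kappa$ counts anchored tableaux that split into consecutive runs with $\alpha_1,\alpha_2,\dots$ steps. By the claim, it equals $[D_\kappa]\,a_{\alpha_1}a_{\alpha_2}\cdots$. The $a_k$ commute, so $V_\kappa$ is symmetric, and

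$$\varphi(f)=\sum_\kappa\langle f,V_\kappa\rangle D_\kappa\qquad(f\in\Lambda). \tag{6}$$

Anchored tableaux with $|\kappa|$ steps are standard tableaux with their usual descents. So $V_\kappa$ equals $s_\kappa$ plus terms of lower degree, and the $V_\kappa$ form a $\mathbb Z$-basis.

Substituting Lemma 3.1 into (6) and comparing with Lemma 2.1 gives $U_\lambda=\sum_\kappa d_{\lambda\kappa}V_\kappa$. This proves Theorem C. ∎

From now on, write $v_{\kappa\mu}=\langle V_\kappa,s_\mu\rangle$. We have shown that

$$v_{\kappa\mu}=[D_\kappa]\varphi(s_\mu),\qquad u_{\lambda\mu}=\sum_\kappa d_{\lambda\kappa}v_{\kappa\mu}. \tag{7}$$

## 5. Proofs of Theorems B and D

Both theorems are immediate for $\mu=\emptyset$, so fix $\mu$ with $\ell\ge1$ rows.

For a low row $i$, put $j(i)=i-\mu_i-1$. Then $1\le j(i)\le\ell-2$, and $j(i)$ increases strictly with $i$. For a set $I$ of low rows, let $M_I$ be the minor of $B(\mu)$ obtained by deleting the rows in $I$ and the columns in $j(I)$. Put

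$$\varepsilon(I)=\prod_{i\in I}(-1)^{\mu_i+1}.$$

**Proposition 5.1.** *We have*

$$\varphi(s_\mu)=\sum_I\varepsilon(I)\,E^{\ell-|I|-1}M_I, \tag{8}$$

*summed over all sets $I$ of low rows. The term $I=\emptyset$ is $D_\mu$. Each $E^{\ell-|I|-1}M_I$ is a nonnegative combination of the $D_\kappa$ with $\ell(\kappa)\le\ell-|I|$.*

*Proof.* In the matrix $(a_{\mu_i-i+j})$, add column $j+1$ to column $j$, for $j=1,\dots,\ell-1$ in that order. By (4), the result is $B'+P$. Here $B'$ is $B(\mu)$ with its first $\ell-1$ columns multiplied by $E$. The matrix $P$ has a $1$ in position $(i,j(i))$ for each low row $i$, and zeros elsewhere.

Expand $\det(B'+P)$ according to the set $I$ of rows taken from $P$. Since $j$ is increasing, the submatrix of $P$ on $I\times j(I)$ is an identity matrix. Its Laplace sign is $\prod_{i\in I}(-1)^{i+j(i)}=\varepsilon(I)$. The complementary minor of $B'$ is $E^{\ell-|I|-1}M_I$. This proves (8), and Lemma 3.2 identifies the term $I=\emptyset$.

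Put $m=\ell-|I|$ and $n=\ell(\kappa)$. By Lemma 3.3,

$$[D_\kappa]E^{m-1}M_I=\langle E^{m-n}M_I,s_\kappa\rangle .$$

If $n\le m$, this is nonnegative, because $E$ and $M_I$ are Schur-positive (Lemma 3.2). If $n>m$, it is zero, because $(M_I/E)(1/E)^{n-m-1}\in L_{n-1}$. ∎

**Corollary 5.2.**

1. *If every low row of $\mu$ has odd length, then $v_{\kappa\mu}\ge0$ and $u_{\lambda\mu}\ge0$ for all $\kappa,\lambda$.*
2. *If $\ell(\lambda)\ge\ell(\mu)$, then $u_{\lambda\mu}=d_{\lambda\mu}\ge0$.*

*Proof.* In part 1, all the signs $\varepsilon(I)$ equal $1$. For part 2, Proposition 5.1 gives $v_{\kappa\mu}=\delta_{\kappa\mu}$ whenever $\ell(\kappa)\ge\ell(\mu)$. In both cases, apply (7). ∎

**Remark 5.3.** The symmetric function

$$s_{31}-s_{22}+s_{211}=F_{4,\{1\}}+F_{4,\{3\}}+F_{4,\{1,2\}}+F_{4,\{2,3\}}$$

is fundamental-positive. It is not a nonnegative combination of the $V_\kappa$, by Corollary 5.2(1) with $\mu=(2,2)$.

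*Proof of Theorem D.* Part 1 follows from Corollary 5.2(2). Indeed, in a chain counted by $d_{\lambda\mu}$, a single box in row $r$ can be added at any of the steps $s=1,\dots,\ell-r$.

For part 2, note that the term of (8) indexed by $I$ has no component of degree less than $|\mu|+|I|$. This is because each entry taken from $P$ has degree $0$ and occupies a position where $\mu_i-i+j=-1$.

For $I=\{i\}$, the component of $E^{\ell-2}M_I$ of degree $|\mu|+1$ is the Jacobi–Trudi determinant of $\mu$ with row $i$ and column $j(i)$ deleted. After reindexing, this is $s_{\mu^{(i)}/(1^{j(i)-1})}$. Hence

$$\varphi(s_\mu)=D_\mu+\sum_{i\text{ low}}(-1)^{\mu_i+1}s_{\mu^{(i)}/(1^{i-\mu_i-2})}+\big(\text{terms of degree}\ge|\mu|+2\big).$$

Take the coefficient of $G_\lambda$. The term $D_\mu$ contributes $d_{\lambda\mu}=0$, since $\ell(\lambda)<\ell(\mu)$. The remaining terms begin in degree $|\lambda|$, so their coefficient of $G_\lambda$ equals their coefficient of $s_\lambda$. We have $|\mu^{(i)}|-|\lambda|=i-\mu_i-2$, so the Pieri rule gives the stated sum.

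Suppose that rows $i<i'$ both contribute. For $i\le k<i'$,

$$\mu_k=\mu^{(i')}_k-1\le\lambda_k\le\mu^{(i)}_k=\mu_{k+1}.$$

Thus $\mu_i=\mu_{i'}$, and the two terms have the same sign. ∎

*Proof of Theorem B.* Sufficiency is Corollary 5.2(1).

Conversely, let $i$ be a low row of even length. The partition $\mu^{(i)}$ has $\ell-1\ge i-1$ rows. Remove one box from each of its last $i-\mu_i-2$ rows. The result is a partition $\lambda$ with $|\lambda|=|\mu|+1$ and $\ell(\lambda)<\ell$. Row $i$ contributes $-1$ in Theorem D(2), so $u_{\lambda\mu}<0$. ∎

## 6. Shapes with no $3\times3$ square

A nonempty partition whose third part is at most $2$ is either a hook or can be written uniquely as

$$[\alpha;b,c]=(\alpha_1+2,\ \alpha_2+2,\ 2^b,\ 1^c),$$

where $\alpha_1\ge\alpha_2\ge0$ and $b,c\ge0$.

In this section $y=(y_1,y_2)$, and

$$p=y_1y_2,\qquad g=y_1+y_2+y_1y_2 .$$

Let $q$ be a further indeterminate. Define a power series $\tau$ in $t$, without constant term, by

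$$\tau=t+\frac{t\tau}{1-qt\tau}\left(p+\frac{q\tau(g+q\tau)}{1-q\tau}\right). \tag{9}$$

When the denominators are expanded as geometric series, (9) determines each coefficient of $\tau$ from the earlier ones without subtraction. Therefore

$$\tau=t+pt^2+(p^2+gq)t^3+\cdots\in\mathbb Z_{\ge0}[p,g,q][[t]].$$

**Theorem 6.1.** *Let $\kappa$ be nonempty with $\kappa_3\le2$. Then $V_\kappa$ is Schur-positive, with the following coefficients.*

1. *If $\mu=(k,1^r)$, then $v_{\kappa\mu}$ is the number of anchored tableaux of shape $\kappa$ with $k+r$ steps and descent set $\{1,\dots,r\}$.*
2. *If $\mu=[\alpha;b,c]$ and $\kappa=[\beta;b',c']$, then $v_{\kappa\mu}$ is the coefficient of $s_\beta(y)\,q^{b'}t^{c+1}$ in $s_\alpha(y)\,q^b\,\tau^{c'+1}$.*
3. *In all other cases, $v_{\kappa\mu}=0$.*

Together with (7), this is a subtraction-free rule for the Schur expansion of $U_\lambda$ whenever $\lambda_3\le2$.

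*Proof.* Part 1 is (1). The numbers in part 2 are nonnegative, because $p$ and $g$ are Schur-positive in $y$. It remains to prove parts 2 and 3.

**Step 1: a specialization.** Let $w=(w_1,w_2)$. Write $f\mapsto\bar f=f(y|w)$ for the degree-preserving homomorphism $\hat\Lambda\to\mathbb Z[[y,w]]$ given by

$$\sum_k\bar h_kt^k=\frac{(1+w_1t)(1+w_2t)}{(1-y_1t)(1-y_2t)}.$$

We use three results of Berele and Regev [BR, §6]:

- $s_\nu(y|w)=0$ if $\nu_3\ge3$.
- The $s_\nu(y|w)$ with $\nu_3\le2$ are linearly independent.
- With $R(y,w)=\prod_{i,j\in\{1,2\}}(y_i+w_j)$, we have the factorization

$$s_{[\alpha;b,c]}(y|w)=R(y,w)\,s_\alpha(y)\,(w_1w_2)^b\,h_c(w). \tag{10}$$

The Schur expansion of $D_\nu$ involves only partitions containing $\nu$. So $\bar D_\nu=0$ if $\nu_3\ge3$. The other $\bar D_\nu$ satisfy no nontrivial linear relation, finite or infinite, as one sees from the lowest degree of such a relation. We can therefore read off $v_{\kappa\mu}$ from any expansion of $\overline{\varphi(s_\mu)}$ in these $\bar D_\nu$.

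Put $Y=(1+y_1)(1+y_2)=1+g$. Then

$$\bar E=\frac{Y}{(1-w_1)(1-w_2)}.$$

Set $Q=\bar Ew_1w_2$ and $\eta=\bar E-Y$, so that

$$\bar E(w_1+w_2)=\eta+Q. \tag{11}$$

Finally, put $\Omega=\bar E^2R(y,w)/Y$.

**Step 2: the image of $\varphi(s_\mu)$.** Adjoin elements $z_1,z_2$ with $z_1+z_2=\eta+p$ and $z_1z_2=Q$. Comparing coefficients and using (11) gives

$$(1-y_1t)(1-y_2t)+t\bar E(1+w_1t)(1+w_2t)=(1+t)(1+z_1t)(1+z_2t). \tag{12}$$

By (4), $(1+t)\sum_ka_kt^k=1+tE\sum_kh_kt^k$. Hence

$$\sum_k\bar a_kt^k=\frac{(1+z_1t)(1+z_2t)}{(1-y_1t)(1-y_2t)},$$

and so $\overline{\varphi(s_\mu)}=s_\mu(y|z)$. This vanishes if $\mu_3\ge3$, which proves part 3 for such $\mu$.

Substituting $t=1/y_i$ in (12) and clearing denominators gives

$$\bar E(y_i+w_1)(y_i+w_2)=(1+y_i)(y_i+z_1)(y_i+z_2).$$

The product of these identities over $i=1,2$ shows that $R(y,z)=\Omega$. By (10),

$$\overline{\varphi(s_{[\alpha;b,c]})}=\Omega\,s_\alpha(y)\,Q^b\,h_c(z). \tag{13}$$

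**Step 3: the image of $D_{[\alpha;b,c]}$.** The recurrence $h_j(w)=(w_1+w_2)h_{j-1}(w)-w_1w_2h_{j-2}(w)$, valid for $j\ge1$, gives

$$\sum_{j\ge c}h_j(w)=\frac{h_c(w)-w_1w_2h_{c-1}(w)}{(1-w_1)(1-w_2)}.$$

The partition $[\alpha;b,c]$ has $b+c+2$ rows. So (10) yields

$$\bar D_{[\alpha;b,c]}=\Omega\,s_\alpha(y)\,Q^b\,f_c,\qquad f_c=\bar E^{\,c}\big(h_c(w)-w_1w_2h_{c-1}(w)\big). \tag{14}$$

**Step 4: expanding $h_c(z)$ in the $f_{c'}$.** By (11) and $\bar E=\eta+Y$,

$$\sum_{c\ge0}f_cT^c=\frac{1-QT}{(1-\bar Ew_1T)(1-\bar Ew_2T)}=\frac{1-QT}{(1-QT)(1-\eta T)+YQT^2}.$$

Thus the two families have the generating functions

$$\sum_{c\ge0}f_cT^{c+1}=\left(\frac1T+\frac{YQT}{1-QT}-\eta\right)^{-1},$$

$$\sum_{c\ge0}h_c(z)t^{c+1}=\left(\frac1t-p+Qt-\eta\right)^{-1}.$$

Subtract $t$ from both sides of (9), multiply by $(1-qt\tau)/(t\tau)$, and rearrange. The result is

$$\frac1t-p+qt=\frac1\tau+\frac{Yq\tau}{1-q\tau}.$$

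Setting $q=Q$ and $T=\tau$, we conclude that

$$\sum_{c\ge0}h_c(z)t^{c+1}=\sum_{c'\ge0}f_{c'}\,\tau^{c'+1}\big|_{q=Q}.$$

Take the coefficient of $t^{c+1}$ and substitute into (13):

$$\overline{\varphi(s_{[\alpha;b,c]})}=\sum_{c'=0}^{c}\Omega\,f_{c'}\Big([t^{c+1}]\,s_\alpha(y)\,q^b\,\tau^{c'+1}\Big)\Big|_{q=Q}.$$

Expand the polynomial in parentheses in the basis $s_\beta(y)q^{b'}$. By (14), each such basis element contributes $\bar D_{[\beta;b',c']}$. No hook occurs. By Step 1, this proves part 2 and the rest of part 3. ∎

As a check, setting $q=0$ gives $\tau=t/(1-pt)$. So the non-hook terms of $V_{33}=U_{33}$ are $s_{33}+s_{221}$. This agrees with the expansion $U_{33}=s_{33}+s_{221}+s_{1111}$ in [Pe].

## 7. Proof of Theorem A

Suppose $\lambda_3\le2$. Every $\kappa$ with $d_{\lambda\kappa}\ne0$ is contained in $\lambda$, so $\kappa_3\le2$. By Theorems C and 6.1, $U_\lambda$ is Schur-positive. Thus condition 3 implies condition 1, which clearly implies condition 2.

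Now suppose $\lambda_3\ge3$. Let $r\ge3$ be the number of rows of $\lambda$ of length at least $3$, and put

$$\mu=(\lambda_1,\dots,\lambda_{r-3},\ \lambda_{r-2}-1,\ \lambda_{r-1}-1,\ \lambda_r-1,\ 2,\ \lambda_{r+1},\lambda_{r+2},\dots).$$

This is a partition of $|\lambda|-1$ with $\ell(\lambda)+1$ rows. Its row $r+1$ has length $2\le r-1$, so it is low. The partition $\mu^{(r+1)}$ is $\lambda$ with one box added to each of its first $r-3$ rows. Hence row $r+1$ contributes $-1$ in Theorem D(2), and $u_{\lambda\mu}<0$. So condition 2 implies condition 3.

Finally, $U_\lambda(x_1,\dots,x_N,0,\dots)$ is Schur-positive exactly when $u_{\lambda\mu}\ge0$ for all $\mu$ with $\ell(\mu)\le N$. This holds if $\lambda_3\le2$, as just proved. It holds if $N\le\ell(\lambda)$, by Corollary 5.2(2). In all other cases it fails for the partition $\mu$ constructed above. ∎
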